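\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rec}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\da}{\dagger}
\newcommand{\tp}{\tilde\phi}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Periodic States of a Current-Driven Thin Film in an Arbitrary Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Ginzburg-Landau model of a rectangular film carrying a current $I$ in a perpendicular magnetic field. Peres Hari, Rubinstein and Sternberg obtained time-periodic solutions close to the normal state under two hypotheses that they checked numerically. We prove that, once $I$ exceeds a threshold depending only on the geometry, periodic solutions bifurcate for every magnetic field with no further hypothesis, and that the branch extends over a temperature interval of length at least $cI^{2/3}$. We also show that the Hopf bifurcation is not always supercritical: there are films in which it is subcritical.
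\end{abstract}

\section{Introduction}

A thin superconducting film into which a steady current is fed through normal leads can respond by oscillating in time, with zeros of the order parameter periodically crossing the sample. We study the existence of such states in a rectangular film subjected to a current $I$ and a perpendicular magnetic field $h$.

For a one-dimensional wire the oscillations were explained in \cite{rsm,rsz} as a Hopf bifurcation from the normal state, made possible by the PT symmetry of the equations. Peres Hari, Rubinstein and Sternberg \cite{prs} extended this theory to the film. Their main theorem assumes that the leading eigenvalue $\lambda_1$ of the linearized problem is not real and that a cubic coefficient $n_4$ has negative real part. The proof also uses that the critical eigenvalues form one simple pair. The conclusion is that a periodic solution exists when the temperature parameter is $\Gamma=\re\lambda_1+\e$, with $\e>0$ sufficiently small. The hypotheses were checked by computation. We know of no later work that proves them for a film or follows the branch away from onset.

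Our main result, Theorem \ref{main}, removes all of these hypotheses for $I\ge I_0$, where $I_0$ depends on the geometry but not on $h$. It also replaces the small range of $\e$ by $0<\e\le cI^{2/3}$, apart from at most finitely many values. Since $\re\lambda_1$ is of order $I^{1/2}$ for fixed $h$, this reaches far beyond onset. The mechanism is that the normal current stagnates at the corners of the rectangle. The order parameter concentrates there, and its frequency is tied to the potential of the corners. This keeps the period bounded along a global branch.

It is natural to ask whether $\im\lambda_1\ne0$ alone always implies $\re n_4<0$, as it did in the computations of \cite{prs}. A global branch does always bifurcate (Theorem \ref{global}), and for $h=0$ we find $n_4\to1-\sqrt{5/2}$ as $I\to\infty$ (Theorem \ref{super}). In general, however, the answer is no (Theorem \ref{sub}).

The linear problem at large current has been studied extensively for $h=0$. When the potential has no critical points the leading eigenvalue is governed by Airy's equation \cite{shk,almog,agh,ah2}; for critical points in the interior see \cite{henry,abm}. Global stability of the normal state in a related model is treated in \cite{ah1}, and nucleation at corners in a strong field without current in \cite{jad,bf}. We use the global Hopf theory that began with \cite{ay}, in the form given in \cite{gm,kw}. It is combined with a priori bounds to estimate the length of a branch in \cite{hbr}. Our basic estimate is a commutator argument of the kind used in hypocoercivity \cite{vil}. We also use complex dilation \cite{ac}, and our subcritical example exploits the imaginary gauge field of Hatano and Nelson \cite{hn}.

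Section 2 sets up the equations. In section 3 we construct the branch and prove the main theorem. Section 4 concerns the direction of bifurcation and section 5 the zeros of the solutions. Section 6 lists what remains open.

\section{Formulation of Problem}

The film is $\rec=(-L,L)\times(-K,K)$ and the leads are the segments $x=\pm L$, $|y|<\delta$, with $0<\delta<K$. We call their four endpoints \emph{junctions}. For $h\ge0$ put $D=\nabla-ih(-y,0)$ and $j[u]=\im(\bar uDu)$. The model of \cite{prs} is
\begin{equation}\label{gl}
\Psi_t+i\phi\Psi=D^2\Psi+(\Gamma-|\Psi|^2)\Psi,\qquad \Delta\phi=\nabla\cdot j[\Psi],\qquad \int_\rec\phi=0 .
\end{equation}
On the leads $\Psi=0$ and $\phi_x=-I$. On the rest of the boundary the normal components of $D\Psi$ and $\nabla\phi$ vanish.

Write $\phi=I\phi^0+\tp[\Psi]$, where
\begin{equation}\label{series}
\phi^0=-\frac{\delta x}{K}-\sum_{n\ge1}\frac{2K\sin(n\pi\delta/K)}{n^2\pi^2}\,\frac{\sinh(n\pi x/K)}{\cosh(n\pi L/K)}\cos\frac{n\pi y}{K}
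\end{equation}
is the harmonic part, and $\tp$ has mean zero and satisfies $\int\nabla\tp\cdot\nabla g=\int j\cdot\nabla g$ for all smooth $g$. Let $V$ consist of the $H^1$ functions vanishing on the leads. Let $H_0$ be the self-adjoint operator of the form $\int|Du|^2$ on $V$, and $E_0$ its lowest eigenvalue. With
\[
H=H_0+iI\phi^0,\qquad \N(u)=-|u|^2u-i\tp[u]u,
\]
the system becomes $\Psi_t+H\Psi=\Gamma\Psi+\N(\Psi)$. Reflection and the Calder\'on-Zygmund and Sobolev inequalities give
\begin{equation}\label{cz}
\norm{\tp[u]}_{L^4}\le C\norm{j[u]}_{L^{4/3}}\le C\norm{u}_{L^4}\norm{Du}_{L^2},
\end{equation}
with $C$ unchanged under dilations of $\rec$. Hence $\N$ is a bounded cubic map from $V$ to $L^2$.

The operator $H$, which is $-\mathcal L$ in \cite{prs}, has compact resolvent. Its eigenvalues satisfy $\re\lambda\ge E_0$ and $|\im\lambda|\le I\norm{\phi^0}_\infty$. We denote by $\lambda_1$ any eigenvalue of least real part with $\im\lambda_1\ge0$. Multiplicity always means algebraic multiplicity. Put
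\[
u^\da(x,y)=\overline{u(-x,y)},\qquad u^\star(x,y)=u(x,-y).
\]
Both $H$ and $\N$ commute with the PT symmetry $\da$. Moreover $H$ is symmetric for the bilinear form $\int uv^\star$. Thus an eigenvalue whose eigenspace is spanned by $u$ is simple exactly when $\int uu^\star\ne0$.

Let $\X$ be the real Hilbert space of $2\pi$-periodic functions of $\theta$, of class $H^1(L^2)\cap L^2(\operatorname{dom}H_0)$, such that
\begin{equation}\label{sym}
\Psi^\da=\Psi,\qquad\Psi(\theta+\pi)=-\Psi(\theta).
\end{equation}
It embeds in $C(V)$, and compactly in $L^6(V)$. A \emph{periodic state} is a pair $(\Psi,\nu)$, with $\Psi\in\X\setminus\{0\}$ and $\nu=\Gamma+i\omega$ in the upper half-plane $\C_+$, such that
\begin{equation}\label{per}
\omega\Psi_\theta+H\Psi=\Gamma\Psi+\N(\Psi).
\end{equation}
Setting $\theta=\omega t$ gives a solution of \eqref{gl}, also denoted $\Psi$. It is never a stationary state with a rotating phase, $e^{i\sigma(t)}u(x,y)$. Indeed, the first condition in \eqref{sym} would make $e^{2i\sigma}$ constant, contradicting the second.

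We write $\norm{\cdot}$ for the $L^2(\rec)$ norm, taken in mean square over a period for functions of time. In section 3 the constants $c,C>0$ depend only on $L,K,\delta$ unless otherwise indicated. The diamagnetic and Poincar\'e inequalities give $E_0\ge c$.

\section{Analysis of the model}

We begin with facts that hold for all values of the parameters.

\begin{lemma}\label{basic}
Every periodic state satisfies
\[
|\Psi|^2\le\Gamma,\qquad\norm{D\Psi}^2\le\Gamma\norm\Psi^2,\qquad\Gamma\ge E_0,\qquad\omega\le C(I+\Gamma^{3/2}).
\]
\end{lemma}

\begin{proof}
Testing \eqref{gl} with $\bar\Psi$ and averaging the real part gives the second and third claims. Testing with $\bar\Psi(1-\sqrt\Gamma/|\Psi|)_+$ gives
\[
\iint(|\Psi|^2-\Gamma)|\Psi|(|\Psi|-\sqrt\Gamma)_+\le0,
\]
which is the first. Hence $\norm{\nabla\tp}\le\norm j\le\Gamma\norm\Psi$ and $\norm{\N(\Psi)}\le C\Gamma^{3/2}\norm\Psi$. Finally, $\omega\norm\Psi\le\norm{\Psi_t}\le\norm{\Psi_t+H_0\Psi}$ by Fourier series in time.
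\end{proof}

We use the following global bifurcation theorem \cite{gm,kw}. Let the circle act continuously and orthogonally on a real Hilbert space $\X$, fixing only $0$, and let $\X_n$ be the isotypic subspace on which $e^{i\sigma}$ acts as $e^{in\sigma}$. Let $\mathcal K:\X\times\C_+\to\X$ be equivariant and completely continuous, with $\mathcal K(\Psi,\nu)=B(\nu)\Psi+o(\norm\Psi_\X)$ locally uniformly in $\nu$ and $B$ norm continuous. Suppose that the set $\Sigma$ where $\mathrm{Id}-B(\nu)$ is not invertible is discrete. For $\nu_0\in\Sigma$ let $w_n(\nu_0)$ be the winding number of $(\mathrm{Id}-B(\nu))|_{\X_n}$ about $\nu_0$, computed from the determinant of a finite-dimensional approximation. Let $\mathcal S$ be the union of $\{0\}\times\Sigma$ and the set of nonzero solutions of $\Psi=\mathcal K(\Psi,\nu)$. Then for each $n$ the numbers $w_n$ sum to zero over any compact component of $\mathcal S$.

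We apply this to time shifts and to
\[
\mathcal K(\Psi,\nu)=(\omega\partial_\theta+H_0)^{-1}\big[(\Gamma-iI\phi^0)\Psi+\N(\Psi)\big].
\]
Elements of $\X$ have the form $\sum(e^{-in\theta}v_n+e^{in\theta}v_n^\da)$, summed over odd $n\ge1$. On $v_n$ the operator $\mathrm{Id}-B$ acts as $(H_0-in\omega)^{-1}(H-\Gamma-in\omega)$. So $\Sigma$ is discrete, and $w_n(\nu)$ is the multiplicity of $\Gamma+in\omega$ as an eigenvalue of $H$. These numbers are nonnegative and cannot cancel. On the other hand, by Lemma \ref{basic}, a closed subset of $\mathcal S$ on which $\Gamma$ and $1/\omega$ are bounded is compact. We have proved:

\begin{thm}\label{global}
Let $L,K,\delta,h,I$ be arbitrary, and let $\lambda$ be an eigenvalue of any multiplicity with $\im\lambda>0$. Then periodic states bifurcate from $(0,\lambda)$. On the component $\mathcal C(\lambda)$ of $\mathcal S$ containing this point, either $\sup\Gamma=\infty$ or $\inf\omega=0$.
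\end{thm}

At a simple eigenvalue with eigenfunction $u$, the coefficient of \cite{prs} is given by
\begin{equation}\label{n4}
n_4\int_\rec uu^\star=\frac1{2\pi}\int_0^{2\pi}e^{i\theta}\int_\rec\N(e^{-i\theta}u+e^{i\theta}u^\da)\,u^\star\,d\theta .
\end{equation}
The local result of that paper takes the following form in our setting. We measure the error in $H^1$ because mixed boundary conditions generally produce square-root singularities at the junctions.

\begin{prop}\label{local}
Let $\lambda$ be simple with $\im\lambda>0$, and nonresonant in the sense that $\re\lambda+in\im\lambda$ is not an eigenvalue for odd $n\ge3$. Near $(0,\lambda)$ the set $\mathcal S$ consists of the time shifts of one continuous curve
\[
\Psi=s(e^{-i\theta}u+e^{i\theta}u^\da)+O(s^3),\qquad\nu=\lambda-n_4s^2+O(s^4),\qquad0\le s<s_0,
\]
the first error being in $\X\subset C(V)$.
\end{prop}

\begin{proof}
Equation \eqref{per} is polynomial. Its linearization is Fredholm of index zero, with kernel $\{se^{-i\theta}u+\bar se^{i\theta}u^\da:s\in\C\}$. Apply the Lyapunov-Schmidt reduction, using the spectral projection of $\lambda$ on the first Fourier mode. The complementary component is $O(|s|^3)$. By equivariance the reduced equation is $sG(|s|^2,\nu)=0$, where $G$ is real analytic and
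\[
G=\lambda-\nu-n_4|s|^2+O(|s|^4+|s|^2|\nu-\lambda|).
\]
The implicit function theorem solves $G=0$ for $\nu$.
\end{proof}

Our next task is to prevent $\omega\to0$ when $I$ is large. Put $W=|\nabla\phi^0|$ and $\phi_c=\phi^0(-L,K)$. Let $d$ and $r$ be the distances to the nearest corner and to the nearest junction.

\begin{lemma}\label{pot}
The potential $\phi^0$ is smooth on $\overline\rec$ away from the junctions. At the junctions $W\to\infty$, $|\nabla^2\phi^0|\le C/r$ and $\phi^0\ne\phi_c$. Also $\phi_c>0$, and there is $\kappa>0$ such that near the two left corners
\begin{equation}\label{saddle}
\phi^0=\phi_c+\kappa\big((K-|y|)^2-(x+L)^2\big)+O(d^4).
\end{equation}
Throughout $\rec$ we have $W\ge cd$ and $|\phi^0+\phi_c\sgn x|\le CW$.
\end{lemma}

\begin{proof}
By \eqref{series}, $E=-\phi^0_x$ is the bounded harmonic function in the strip $|x|<L$, of period $2K$ in $y$, that equals $1$ on the leads and $0$ on the rest of the sides. Hence $0<E<1$ for $|x|<L$. As $\phi^0(0,y)=0$, the potential is positive for $x<0$ and negative for $x>0$.

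Hopf's lemma gives $\phi^0_{yy}=E_x>0$ on $x=-L$, $\delta<y\le K$. Together with evenness across the two sides at the corner, this gives \eqref{saddle}. It also shows that $\phi^0_y<0$ on $x=-L$, $\delta<y<K$. So the corners are the only critical points, and $\phi^0(-L,\delta)>\phi_c$.

Near a junction, $E$ is a nonzero multiple of the polar angle plus a function harmonic across the side. Thus $\phi^0_x-i\phi^0_y$ is a nonzero multiple of a logarithm plus a holomorphic function. The remaining claims follow.
\end{proof}

In particular $W\in L^p$ for all $p<\infty$. Poincar\'e's inequality on semicircles gives Hardy's inequality $\int|u|^2/r^2\le4\int|Du|^2$ for $u\in V$, over any small half-disc centered at a junction.

We treat the linear and nonlinear problems together. An \emph{eigenmode} is a function $\Psi=e^{-it\im\lambda}u$ with $Hu=\lambda u$ and $u\neq0$; for it we set $\Gamma=\re\lambda$ and $\tp=0$. It solves the first equation of \eqref{gl} without the term $|\Psi|^2\Psi$, and $\norm{D\Psi}^2=\Gamma\norm\Psi^2$. Put $D_t=\partial_t+i\phi$ and $m=\norm{W\Psi}/\norm\Psi$. Define the frequency mismatch
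\[
M=\begin{cases}\dist(I\phi_c,\omega\Z)&\text{for a periodic state},\\ \big||\im\lambda|-I\phi_c\big|&\text{for an eigenmode}.\end{cases}
\]

\begin{lemma}\label{lock}
For all $h\ge0$, $I>0$ and $0<\eta<1$, periodic states and eigenmodes satisfy
\begin{gather}
(1-\eta)\norm{D(W\Psi)}^2\le\Gamma\norm{W\Psi}^2+C_\eta\norm\Psi^2,\label{a}\\
\norm{D_t\Psi}^2+\norm{\nabla\tp}^2\le I\Gamma^{1/2}m\norm\Psi^2,\label{b}\\
M\norm\Psi\le\norm{D_t\Psi}+\norm{\tp\Psi}+CIm\norm\Psi,\label{c}\\
c\Gamma^{-1/2}\le m\le C\Gamma^{3/2}/I,\qquad\norm{D_t\Psi}\le C\Gamma\norm\Psi,\qquad M\le C\Gamma^{3/2}.\label{d}
\end{gather}
\end{lemma}

\begin{proof}
Test the equation with $\min(W,N)^2\bar\Psi$, average the real part, and let $N\to\infty$. Since $\Psi\nabla W\in L^2$ by Hardy's inequality, we obtain $W\Psi\in L^2(V)$ and
\[
\norm{D(W\Psi)}^2\le\Gamma\norm{W\Psi}^2+\norm{\Psi\nabla W}^2 .
\]
Near a junction $|\Psi\nabla W|\le CW^{-1}|W\Psi|/r$, and $W^{-1}\to0$. Hardy's inequality for $W\Psi$ therefore gives $\norm{\Psi\nabla W}^2\le\eta\norm{D(W\Psi)}^2+C_\eta\norm\Psi^2$. This proves \eqref{a}, and also
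\begin{equation}\label{wd}
\norm{WD\Psi}\le C(\Gamma^{1/2}m+1)\norm\Psi .
\end{equation}

We have $\im\int g\bar\Psi H_0\Psi=\int\nabla g\cdot j$ for Lipschitz real $g$. By approximation this holds for $g=\phi^0$, and for all $g\in H^1$ when $\Psi$ is bounded. Multiply the equation by $\overline{D_t\Psi}$ and average the real part. On the right side the terms containing $\Psi_t$ are exact time derivatives. Writing $\langle\cdot\rangle$ for the time average of $\int_\rec$, we get
\[
\norm{D_t\Psi}^2=-\langle\nabla\phi\cdot j\rangle=-I\langle\nabla\phi^0\cdot j\rangle-\norm{\nabla\tp}^2 ,
\]
and \eqref{b} follows. Fourier series in time give $M\norm\Psi\le\norm{(\partial_t-iI\phi_c\sgn x)\Psi}$. With Lemma \ref{pot} this yields \eqref{c}.

To prove \eqref{d}, note that $\int\nabla\phi^0\cdot\nabla g=0$ for every $g\in W^{1,p}$, $p>1$, that vanishes on the leads. Taking for $g$ the squared modulus of each Fourier coefficient of $\Psi$, Parseval's identity shows that $\im\langle\bar\Psi_t\,\nabla\phi^0\cdot D\Psi\rangle=0$. Taking $g=\phi|\Psi|^2$ then gives
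\[
2\im\langle\overline{D_t\Psi}\,\nabla\phi^0\cdot D\Psi\rangle=-\langle\phi\nabla\phi^0\cdot\nabla|\Psi|^2\rangle=I\norm{W\Psi}^2+\langle|\Psi|^2\nabla\phi^0\cdot\nabla\tp\rangle .
\]
The last term is at most $\Gamma^{1/2}\norm{W\Psi}\norm{\nabla\tp}$ in modulus. By \eqref{b} and \eqref{wd},
\begin{equation}\label{mom}
Im^2\le C(I\Gamma^{1/2}m)^{1/2}(\Gamma^{1/2}m+1).
\end{equation}

Choose a smooth vector field $Y$, tangent to $\partial\rec$, that near each corner is the position vector from that corner. Then $|Y|+|2-\nabla\cdot Y|\le CW$. Integration by parts in $\int|\Psi|^2\nabla\cdot Y$ gives
\[
\norm\Psi^2\le C\norm{W\Psi}(\norm{D\Psi}+\norm\Psi).
\]
Hence $\Gamma^{1/2}m\ge c$, and \eqref{mom} reduces to $Im\le C\Gamma^{3/2}$. Now \eqref{b} gives $\norm{D_t\Psi}+\norm{\nabla\tp}\le C\Gamma\norm\Psi$. Thus $\norm{\tp\Psi}\le C\Gamma^{3/2}\norm\Psi$, and \eqref{c} bounds $M$.
\end{proof}

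The last bound in \eqref{d} is useful when $\Gamma$ is a small multiple of $I^{2/3}$. We therefore need an upper bound on $\re\lambda_1$, and a substitute for \eqref{d} in strong fields. We take strong fields first.

Let $\Theta_0<1$ and $\Theta_c$ be the lowest energies of the Neumann Laplacian with unit magnetic field in a half-plane and in a quadrant. It is known that $\Theta_c<\Theta_0$ \cite{jad}. Fix $\Theta_c<\Theta_1<\Theta_2<\Theta_3<\Theta_0$. For large $h$, a rescaled trial function at a corner gives $E_0\le\Theta_1h$. For a suitable constant $R$ and all large $h$ we also have, as in \cite{bf},
\begin{equation}\label{ims}
\int_\rec|Du|^2\ge\Theta_3h\int_\rec|u|^2-h\int_\Omega|u|^2,\qquad\Omega=\{d<Rh^{-1/2}\}.
\end{equation}
To see this, use a quadratic partition of unity whose supports have diameter at most $Rh^{-1/2}/2$. The localization error is $ChR^{-2}\norm u^2$. A piece not supported in $\Omega$ meets at most one side, so its Rayleigh quotient is at least $\Theta_0h$.

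\begin{lemma}\label{strong}
There is $b_0$, depending only on the geometry, such that for $I\ge1$ and $h\ge b_0\sqrt I$ we have $\re\lambda_1\le E_0+C\sqrt I$. In this range all periodic states and eigenmodes with $\Gamma\le\Theta_2h$ satisfy
\[
M\le CI^{3/4}+CI^{1/2}(\Gamma-E_0)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma\le\Theta_2h$. Apply \eqref{ims} to $W\Psi$ and use \eqref{a} with small $\eta$. Since $hW^2\le C$ on $\Omega$, we find $m\le Ch^{-1/2}$. By \eqref{b},
\begin{equation}\label{sq}
\norm{D_t\Psi}+\norm{\nabla\tp}\le C\sqrt I\norm\Psi .
\end{equation}
For an eigenmode $D_t\Psi=(\re\lambda-H_0)\Psi$. So an eigenvalue with $\re\lambda\le\Theta_2h$ has real part within $C\sqrt I$ of the spectrum of $H_0$. The same holds for every smaller current.

On the spectral subspace of $H_0$ up to $\Theta_2h$ we have $\norm{Du}^2\le h\norm u^2\le Ch\int_\Omega|u|^2$. After rescaling and changing gauge at each corner, Rellich's theorem bounds its dimension independently of $h$. The real parts just considered therefore lie in a set of measure at most $C\sqrt I$. As the current rises from $0$ to $I$, the number $\re\lambda_1$ moves continuously from $E_0\le\Theta_1h$. For $b_0$ large this gives $\re\lambda_1\le E_0+C\sqrt I$.

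For a periodic state, consider a time $t_0$ at which the $C^1$ function $\int|\Psi|^2$ is maximal. At that time
\[
\int|D\Psi|^2+\int|\Psi|^4=\Gamma\int|\Psi|^2 .
\]
Hence $\int|\Psi|^4\le(\Gamma-E_0)\int|\Psi|^2$, while \eqref{ims} gives
\[
\int|\Psi|^2\le C\int_\Omega|\Psi|^2\le Ch^{-1/2}\Big(\int|\Psi|^4\Big)^{1/2}.
\]
It follows that $h\int|\Psi|^2\le C(\Gamma-E_0)$ at $t_0$, and so at all times. As $|\Psi|^2\le h$, we get $\int|\Psi|^4\le C(\Gamma-E_0)$ at all times. Therefore $\norm{\tp\Psi}\le C(\Gamma-E_0)^{1/4}\norm{\nabla\tp}$. Insert this and \eqref{sq} in \eqref{c}, and use $Ih^{-1/2}\le CI^{3/4}$.
\end{proof}

For the remaining fields, consider a sequence with $I\to\infty$ and $h/\sqrt I\to b<\infty$. Dilate $\rec$ by the factor $I^{1/4}$. Then $I^{-1/2}(H-iI\phi_c)$ becomes
\[
\tilde H=-D^2+i\Phi,\qquad\Phi=\sqrt I(\phi^0-\phi_c),
\]
with magnetic field $h/\sqrt I$. By \eqref{saddle}, after changes of gauge, the limits at the two left corners are $\A_b$ and $\A_{-b}$, where
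\[
\A_b=-(\partial_s+ibt)^2-\partial_t^2+i\kappa(s^2-t^2)
\]
on the quadrant $s,t>0$ with magnetic Neumann conditions. Here $s,t$ are spatial variables. The domain consists of the $u\in L^2$ with $Du\in L^2$ and $\A_bu\in L^2$, the equation being tested against functions of bounded support. For $\re z<0$, testing with cutoffs shows that $\A_b-z$ is injective. Exhaustion by bounded domains shows that it is onto.

\begin{lemma}\label{corner}
If $u$ and $\tilde Hu$ are bounded in $L^2$ along the sequence, then a subsequence of $u$ converges in $L^2$ to a pair of functions on the two quadrants, with no loss of mass. The operator $\A_b$ has compact resolvent, and each of its eigenvalues is a limit of eigenvalues of $\tilde H$.
\end{lemma}

\begin{proof}
The real part of $\int\bar u\tilde Hu$ bounds $\norm{Du}$. The function
\[
g=\sgn\Phi\cdot\min\big(1,\dist(\cdot,\{\Phi=0\})\big)
\]
is $1$-Lipschitz, so the imaginary part of $\int g\bar u\tilde Hu$ bounds $\int|\Phi g||u|^2$. Thus for large $N$ little mass lies outside $\Omega_N=\{|\Phi g|\le N\}$.

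A point of $\Omega_N$ either lies within $\eta<1$ of $\{\Phi=0\}$ or satisfies $|\Phi|\le N/\eta$. The level set $\{\phi^0=\phi_c\}$ avoids the junctions and the right corners. Hence, on a unit square meeting $\Omega_N$ at a large distance $\rho$ from the left corners, $|\nabla^2\Phi|\le C$ and $|\nabla\Phi|\ge c\rho$. Such a square meets $\Omega_N$ in measure $O(\eta+N/(\eta\rho))$. The Sobolev inequality for $|u|$ on each square shows that the mass in $\Omega_N$ far from the left corners is uniformly small. Rellich's theorem gives the first claim. The same argument applies to $\A_{\pm b}$.

Let $z_0$ be an eigenvalue of $\A_b$. On a small circle about $z_0$ that avoids the spectra of $\A_{\pm b}$, the resolvents of $\tilde H$ are eventually uniformly bounded. Otherwise the first claim would produce an eigenfunction there. Suppose that the disc contains no eigenvalue of $\tilde H$ along a subsequence. The maximum principle then bounds the resolvents at $z_0$. In the limit $\A_b-z_0$ is onto, contrary to the Fredholm alternative.
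\end{proof}

A non-self-adjoint operator with compact resolvent may have empty spectrum, so one more step is needed.

\begin{lemma}\label{nonempty}
For every $b$ the operator $\A_b$ has an eigenvalue.
\end{lemma}

\begin{proof}
For $a\in\C^4$ with all $\re a_k>0$, let $\A(a)$ be the sectorial operator on the quadrant with form
\[
a_1\norm{(\partial_s+ibt)u}^2+a_2\norm{\partial_tu}^2+a_3\norm{su}^2+a_4\norm{tu}^2 .
\]
These operators form a holomorphic family \cite{kato}. Their common form domain embeds in $L^2$ by a map of finite Schatten class, so $e^{-\tau\A(a)}$ is holomorphic in $a$ in the trace norm. For positive $a$ the classical Weyl asymptotics (cf.\ \cite{simon}) read
\begin{equation}\label{weyl}
\lim_{\tau\to0}\tau^2\tr e^{-\tau\A(a)}=\tfrac1{16}(a_1a_2a_3a_4)^{-1/2}.
\end{equation}
Lidskii's theorem, with Jensen's inequality applied to an orthonormal Schur system, gives $|\tr e^{-\tau\A(a)}|\le\tr e^{-\tau\A(\re a)}$. By Vitali's theorem \eqref{weyl} extends to complex $a$. The trace is then nonzero for small $\tau$, so $\A(a)$ has an eigenvalue.

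For $0<\arg\zeta<\pi/2$ put $\A^\zeta=\A(\zeta,\zeta^{-1},i\kappa\zeta^{-1},-i\kappa\zeta)$. Let $f,g$ be polynomials times $e^{-s^2-t^2}$, and put $f_\zeta(s,t)=f(\zeta^{-1/2}s,\zeta^{1/2}t)$. For $\re z<0$ the quantity
\[
\int g_\zeta\,(\A^\zeta-z)^{-1}f_\zeta
\]
is holomorphic in $\zeta$. By a change of variables it is unchanged when $\zeta$ is multiplied by a positive number. So it is independent of $\zeta$.

As $\zeta\to1$, the functions $(\A^\zeta-z)^{-1}f_\zeta$ and their magnetic gradients stay bounded in $L^2$. By uniqueness they converge weakly to $(\A_b-z)^{-1}f$. The displayed quantity therefore equals $\int g(\A_b-z)^{-1}f$. If $\A_b$ had no eigenvalue, it would be entire in $z$. The functions $f_\zeta$ are dense, so every Riesz projection of $\A^\zeta$ would vanish, a contradiction.
\end{proof}

Arguing by subsequences, Lemmas \ref{corner} and \ref{nonempty} give $\re\lambda_1\le C\sqrt I$ for $h\le b_0\sqrt I$ and $I$ large. Together with Lemma \ref{strong} and the two bounds on $m$ in \eqref{d}, this gives
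\begin{equation}\label{lam}
c\sqrt I\le\re\lambda_1\le h+C\sqrt I\qquad\text{for all }h\ge0,\ I\ge C.
\end{equation}
We can now state and prove the main result.

\begin{thm}\label{main}
For every $L,K>0$ and $0<\delta<K$ there are $I_0,c_0>0$ such that the following holds for all $I\ge I_0$ and all $h\ge0$. Put $J=(\frac34I\phi_c,\frac54I\phi_c)$.

(i) $\im\lambda_1\in J$. In particular $\lambda_1$ is not real.

(ii) Let $\Gamma=\re\lambda_1+\e$ with
\[
0<\e\le c_0I^{2/3}.
\]
Then, with at most finitely many exceptional values of $\e$, the system \eqref{gl} has a periodic state with this $\Gamma$ and with frequency $\omega\in J$. It lies on the branch $\mathcal C(\lambda_1)$ bifurcating from the normal state. A value can be exceptional only if $\Gamma$ is the real part of a multiple eigenvalue of $H$.
\end{thm}

\begin{proof}
We claim that
\begin{equation}\label{quarter}
M<I\phi_c/4
\end{equation}
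for all periodic states and eigenmodes with $\Gamma\le\re\lambda_1+c_0I^{2/3}$. By \eqref{d} there is $c_1$ such that \eqref{quarter} holds whenever $\Gamma\le3c_1I^{2/3}$. Take $c_0=(\Theta_2-\Theta_1)c_1/2$ and $I$ large. If $h\le c_1I^{2/3}$, the claim follows from \eqref{lam}. If $h>c_1I^{2/3}$, Lemma \ref{strong} applies and gives $\Gamma-E_0\le2c_0I^{2/3}$. Hence $\Gamma\le\Theta_2h$ and $M\le CI^{3/4}$. This proves the claim, and with it (i).

In this range of $\Gamma$, \eqref{quarter} shows that no point of $\mathcal S$ has $\omega\in\partial J$. It also shows that the points of $\Sigma$ with $\omega\in J$ are nonresonant eigenvalues.

Let $\Gamma'=\re\lambda_1+\e$ not be the real part of a multiple eigenvalue. Suppose that $\mathcal C(\lambda_1)$ contains no periodic state with $\Gamma=\Gamma'$ and $\omega\in J$. The set
\[
\mathcal U=\mathcal C(\lambda_1)\cap\{\Gamma\le\Gamma',\ \omega\in J\}
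\]
is compact. Its points with $\Gamma=\Gamma'$, if any, are finitely many points $(0,\lambda)$ with $\lambda$ simple. At each of them the curve of Proposition \ref{local} lies, for small $s>0$, either in $\Gamma<\Gamma'$ or in $\Gamma>\Gamma'$. Points of the second kind are isolated in $\mathcal U$, and we remove them. What remains is compact, is relatively open in $\mathcal C(\lambda_1)$, and contains $(0,\lambda_1)$. So it is all of $\mathcal C(\lambda_1)$, which contradicts Theorem \ref{global}.
\end{proof}

\begin{rmrk}
No sufficiently small $\e>0$ is exceptional. By \eqref{d} there is no periodic state of any amplitude when $\Gamma<c\sqrt I$. Thus, for fixed $h$, the lower end of the interval of temperatures has the optimal order. For $\Gamma=o(I^{2/3})$ the same estimate gives $\omega=I\phi_c+O(\Gamma^{3/2})$.
\end{rmrk}

\section{Direction of bifurcation}

We turn to the sign of $\re n_4$, beginning with $h=0$. The functions even in $y$, and those odd in $y$, are then invariant under \eqref{gl}. We choose the eigenfunction $u$ of $\lambda_1$ in one of these classes.

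\begin{thm}\label{super}
Let $h=0$ and $I\to\infty$. Then $\lambda_1=iI\phi_c+\sqrt{2\kappa I}+o(\sqrt I)$, and $\lambda_1$ is nonresonant and simple in the parity class of $u$. For a suitable normalization of $u$,
\[
n_4\to1-\sqrt{5/2}<0 .
\]
Thus Proposition \ref{local} applies in that class. The bifurcation is supercritical, with amplitude $s\sim(\e/|\re n_4|)^{1/2}$.
\end{thm}

\begin{proof}
Reflect an eigenfunction of $\A_0$ evenly to $\R^2$ and pair it with products of complex-dilated Hermite functions, which span a dense subspace. This shows that the eigenvalues of $\A_0$ are
\[
\sqrt\kappa\,\big((2k+1)e^{i\pi/4}+(2l+1)e^{-i\pi/4}\big),\qquad k,l=0,2,4,\dots
\]
It also shows that the eigenspace of the leftmost one, $\sqrt{2\kappa}$, is spanned by a Gaussian $U$ with $U(0)=1$.

By \eqref{d} and \eqref{lam}, $m\le CI^{-1/4}$ and $\norm{(I\phi^0-\im\lambda_1)u}\le C\sqrt I\norm u$. Half of the mass of $u$ therefore lies in $\{d\le CI^{-1/4}\}$, where $\phi^0=\pm\phi_c+O(I^{-1/2})$. Hence $\im\lambda_1=I\phi_c+O(\sqrt I)$. Lemma \ref{corner} now gives the expansion of $\lambda_1$.

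After dilation and normalization, $u$ tends to $\pm U$ at the left corners. The convergence is strong in $H^1$, since $\norm{\nabla u}^2/\norm u^2$ is the real part of the rescaled eigenvalue. This applies to every eigenfunction of $\lambda_1$ in the class, so two of them cannot be orthogonal. Since $\int U^2\ne0$, the eigenvalue is simple in the class. Nonresonance follows from \eqref{quarter}.

Formula \eqref{n4} is invariant under dilation, and $u^\da$ concentrates at the right corners. By \eqref{cz} the potential in \eqref{n4} is bounded in $L^4$. Near each left corner it converges weakly to the unique $L^4$ solution $p$ of the Neumann problem $\Delta p=\nabla\cdot j[U]$. Hence $n_4\to-\int(|U|^2+ip)U^2\big/\int U^2$.

After reflection and another dilation we may integrate over $\R^2$ and take $U^2=e^{-(1+i)s^2-(1-i)t^2}$. Then
\[
\int U^2=\frac\pi{\sqrt2},\qquad\int|U|^2U^2=\frac\pi{\sqrt5},\qquad\Delta p=\tfrac12(\partial_s^2-\partial_t^2)e^{-s^2-t^2}.
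\]
In polar coordinates $(k,\vartheta)$, the Fourier transforms of $p$ and $U^2$ are $\frac\pi2e^{-k^2/4}\cos2\vartheta$ and $\frac\pi{\sqrt2}e^{-k^2(1-i\cos2\vartheta)/8}$. Therefore
\[
\int pU^2=\frac1{2\sqrt2}\int_0^{2\pi}\frac{\cos2\vartheta\,d\vartheta}{3-i\cos2\vartheta}=\frac{i\pi}{\sqrt2}\Big(1-\frac3{\sqrt{10}}\Big).
\]
The limit of $n_4$ is $-2/\sqrt{10}+1-3/\sqrt{10}=1-\sqrt{5/2}$.
\end{proof}

We now construct a film with $\re n_4>0$. The idea is that in a very wide film a weak field pushes $u$ to one edge, while $uu^\star$ remains spread out. The coefficient $n_4$ is then that of a wire multiplied by a boundary factor, and this factor can be close to a negative number.

We first rewrite \eqref{n4}. Since $\nabla\cdot j[\Psi]=\im(\bar\Psi D^2\Psi)$, the eigenvalue equation shows that the potential in \eqref{n4} is $P_0+2\re(e^{-2i\theta}P_2)$, where
\begin{equation}\label{poisson}
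\begin{split}
\Delta P_0&=I\phi^0(|u|^2+|u^\da|^2)-\im\lambda\,(|u|^2-|u^\da|^2),\\
\Delta P_2&=I\phi^0u\overline{u^\da}.
\end{split}
\end{equation}
Both functions are odd in $x$ and satisfy homogeneous Neumann conditions. Hence
\begin{equation}\label{n4b}
n_4\int uu^\star=-\int\big[(|u|^2+2|u^\da|^2)u+i(P_0u+P_2u^\da)\big]u^\star .
\end{equation}

The wire operator is $T=-\partial_x^2-ix$ on $(-L,L)$ with Dirichlet conditions. Let $-\alpha_k$ be the zeros of the Airy function, and $\alpha=\alpha_1$. We use the tabulated values \cite{dlmf}
\begin{gather*}
\alpha=2.3381\ldots,\qquad\mathrm{Ai}'(-\alpha)=0.7012\ldots,\\
\mathrm{Ai}(0)=0.3550\ldots,\qquad\mathrm{Ai}'(0)=-0.2588\ldots
\end{gather*}

\begin{lemma}\label{wire}
For large $L$ the operator $T$ has a simple eigenvalue $\mu=iL+\alpha e^{-i\pi/3}+o(1)$, and all eigenvalues other than $\mu,\bar\mu$ have larger real part. Normalize its eigenfunction by $\int w^2=1$ and put
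\[
\xi=\int xw^2,\qquad Z=x-\xi,\qquad G(k)=\int Zw\,(T-\mu+k^2)^{-1}(Zw),
\]
the inverse being taken on $\{v:\int vw=0\}$. Put $\gamma=\frac2\pi\int_0^\infty G(k)\,dk$. Let $p_0,p_2,n_w$ be given by the one-dimensional versions of \eqref{poisson} and \eqref{n4b}. As $L\to\infty$, $\im\xi$ has a positive limit, $\gamma\to\gamma_\infty\in i(0,\infty)$, and $n_w\to n_\infty$ with $\re n_\infty<0$.
\end{lemma}

\begin{proof}
The eigenvalue asymptotics are known \cite{shk}; we recall a proof that gives the convergence we need. Put $s=x+L$. The operator $e^{i\pi/4}(T-iL)$ is the Dirichlet truncation of a sectorial operator on $s>0$ with real part $(-\partial_s^2+s)/\sqrt2$. Its form domain embeds compactly, so $T-iL$ converges in the norm resolvent sense to $-\partial_s^2-is$. Testing with exponential weights shows that the corresponding eigenfunctions decay exponentially, uniformly in $L$.

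Eigenvalues $\lambda$ with bounded real part stay within a bounded distance of $\pm iL$. Otherwise the test function $g$ of Lemma \ref{corner} would localize the eigenfunction near $x=-\im\lambda$. The limit would be a nonzero $L^2(\R)$ solution of $-v''-isv=zv$, whose Fourier transform is a multiple of $e^{zk-k^3/3}$. This is impossible.

The limit operator is the member $\zeta=e^{-i\pi/6}$ of the holomorphic family $-\partial_s^2+\zeta^3s$. Its eigenvalues are $\zeta^2\alpha_k$, and its first eigenfunction is $f(\zeta s)$, where $f(\sigma)=\mathrm{Ai}(\sigma-\alpha)/\mathrm{Ai}'(-\alpha)$. We have
\[
F(\sigma):=\int_\sigma^\infty f^2=f'^2-(\sigma-\alpha)f^2,\qquad F(0)=1 .
\]
Scaling for $\zeta>0$ and analytic continuation give
\[
\xi+L\to\zeta^{-1}\int_0^\infty\sigma f^2,\qquad G(k)\to\sum_{l\ge2}\frac{\zeta^{-2}c_l^2}{\zeta^2d_l+k^2},\qquad d_l=\alpha_l-\alpha .
\]
Here the real numbers $c_l$, not all zero, are the coefficients of $\sigma f$ in the orthonormal eigenbasis for $\zeta=1$. Since $|G(k)|\le C/(1+k^2)$ uniformly in $L$, we get $\gamma_\infty=\zeta^{-3}\sum c_l^2d_l^{-1/2}$, and $\zeta^{-3}=i$.

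It remains to consider $n_w$. Products of $w$ and $w^\da$ are exponentially small, so $n_w$ converges. Put $v=f(\zeta s)$ and $p=\int_0^s\im(\bar vv')$. Up to a positive factor and an imaginary additive constant, $-n_\infty$ equals $\int(|v|^2+ip)v^2\big/\int v^2$. Now $|v|^2+ip=\frac12|v|^2+\int_0^s\bar vv'$. Integrate by parts and rotate the contour to $s=e^{i\pi/6}\sigma$, which the Airy asymptotics permit. The quotient becomes
\[
\int_0^\infty g(\sigma)Q(\sigma)\,d\sigma,\qquad g(\sigma)=f(e^{i\pi/3}\sigma),\qquad Q=\tfrac12f^3+f'F .
\]
We show that its real part is positive.

Since $f=\sigma-\alpha\sigma^3/6+\cdots$, Hadamard's theorem gives
\[
f(\sigma)=\sigma\prod_{l\ge2}(1+t_l)e^{-t_l},\qquad t_l=\sigma/d_l,\qquad\sum d_l^{-2}=\alpha/3<1 .
\]
Thus $0<f\le\sigma$, and $\beta=-f'/f$ is increasing. Where $\beta>0$ we have $F\le f^2/(2\beta)$. So $Q\ge0$ everywhere.

Put $q=Q/f^3$. From $F=\beta'f^2$ and $\beta'=\beta^2-\sigma+\alpha$ we get $q=\frac12-\beta\beta'$ and $q'=2\beta q-\beta'^2$. For $\sigma\ge\alpha$ we have $\beta>0.72$ and $q<\frac12$. If $q\ge\frac16$ at such a point, then $q'\ge\beta/3-1/(9\beta^2)>0.02$ there and from then on, which is impossible. Hence
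\[
Q\le f^3/6,\qquad f\le0.51\,e^{-0.72(\sigma-2.34)}\qquad\text{for }\sigma\ge\alpha .
\]

The product formula also gives $|g|^2=\sigma^2\prod(1+t_l+t_l^2)e^{-t_l}$. Consequently $|g|\ge\sigma$ for $\sigma\le1$. Also $|g|^2f\le\sigma^3$, because $(1+t+t^2)(1+t)\le e^{2t}$. The derivative of $\frac{\sqrt3}2t-\arg(1+te^{i\pi/3})$ lies between $0$ and $\frac{\sqrt3}2t$. Therefore
\[
0\le\frac\pi3-\arg g\le\frac{\sqrt3\,\alpha}{12}\sigma^2\le0.338\,\sigma^2 .
\]
So $\re g\ge\sigma/2$ on $[0,0.9]$ and $\re g\ge0$ on $[0,2.75]$. Finally, $f\le\sigma$ gives $f'\ge1-1.17\sigma^2$ and $F\ge1-\sigma^3/3$. Altogether,
\[
\re\int_0^\infty gQ\ge\frac12\int_0^{0.9}\sigma(1-1.17\sigma^2)\Big(1-\frac{\sigma^3}3\Big)d\sigma-\frac16\int_{2.75}^\infty\sigma^{3/2}f^{5/2}d\sigma .
\]
The first term is $0.1001\ldots$ The last integrand is at most $0.41\,e^{-1.25(\sigma-2.75)}$, so the subtracted term is less than $0.06$.
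\end{proof}

The second ingredient is the Robin problem
\begin{equation}\label{robin}
-a''=q^2a\quad\text{on }(-1,1),\qquad a'(\pm1)=\pm Ba(\pm1),
\end{equation}
whose eigenfunctions are $\cos qY$ or $q^{-1}\sin qY$. Let $B\to i\infty$ along the imaginary axis. Then $\re q^2=\norm{a'}^2/\norm a^2$, and for these functions the quotient tends to infinity with $|q|$. So eigenvalues with bounded real part remain bounded. Hurwitz's theorem applies to the equations $\cos q=-B^{-1}q\sin q$ and $q^{-1}\sin q=B^{-1}\cos q$. It shows that there is a unique leftmost eigenvalue, that it is simple, and that for it $a=\cos qY$ with $q\to\pi/2$. Thus
\begin{equation}\label{factor}
\chi(B):=\frac{a(1)^2}{\int_{-1}^1a^2}=-\frac{\pi^2}{4|B|^2}(1+o(1)).
\end{equation}

Fix $\Lambda>0$ so large that these properties hold for $B=\Lambda\gamma_\infty$ and that $\re(n_\infty\chi(B))>0$. They persist under small changes of $B$. So we may next fix $L$ so large that they hold for $B=\Lambda\gamma$, and that
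\begin{equation}\label{choice}
\re\big(n_w\chi(\Lambda\gamma)\big)>0,\qquad\im\xi>0,\qquad\im\mu>L/2 .
\end{equation}

\begin{thm}\label{sub}
With $\Lambda$ and $L$ as above, let $I=1$ and $K=\Lambda/h^2$. Take $h>0$ sufficiently small, and then $\delta<K$ sufficiently close to $K$. Then $\lambda_1$ is non-real, simple and nonresonant, all eigenvalues other than $\lambda_1,\bar\lambda_1$ have larger real part, and
\[
\re n_4>0 .
\]
The Hopf bifurcation is subcritical: all periodic states near $(0,\lambda_1)$ have $\Gamma<\re\lambda_1$.
\end{thm}

\begin{proof}
We first take $\delta=K$, so that $\phi^0=-x$, and let $h\to0$. Constants may depend on $L$ and $\Lambda$, but not on $h$.

\smallskip\noindent\textbf{Step 1: Reduction to one dimension.}
Put $u=e^{-ihxy}e^{ih\xi(y+K)}v$. The eigenvalue equation says that, for all $\varphi\in V$,
\[
\int_\rec\big[\nabla v\cdot\nabla\varphi-(ix+\lambda)v\varphi\big]+ih\int_\rec Z(v_y\varphi-v\varphi_y)+h^2\int_\rec Z^2v\varphi=0 .
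\]
The last two terms are $O(h)$ as forms on $H^1$. Expand the first in Neumann cosines in $y$, with wave numbers $k_n=n\pi/2K$. It is invertible, uniformly in $K$, for $\lambda$ in a compact set disjoint from $\operatorname{spec}T+[0,\infty)$. So eigenvalues with $\re\lambda\le\re\mu+o(1)$ tend to $\mu$ or $\bar\mu$. By PT symmetry we need only consider $\lambda$ near $\mu$.

Write $v=a(y/K)w+v_\perp$ and $\varphi=b(y/K)w+\varphi_\perp$, where $\int v_\perp w\,dx=\int\varphi_\perp w\,dx=0$ for each $y$. On these complementary functions the form has an inverse $S=S_0+O(h+|\lambda-\mu|)$. Here $S_0$ is uniformly bounded and acts as $(T-\mu+k_n^2)^{-1}$ on the $n$th cosine. The off-diagonal terms are $\ell_a^+(\varphi_\perp)$ and $\ell_b^-(v_\perp)$, where
\[
\ell_a^\pm(\varphi)=\pm2ih\int_\rec Zw\,(\partial_ya)\varphi\ \mp\ ih\Big[a\int Zw\varphi\,dx\Big]_{y=-K}^{y=K}+h^2\int_\rec Z^2wa\varphi .
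\]
Thus $v_\perp=-S\ell_a^+$. With $E=K^2(\lambda-\mu-h^2\int Z^2w^2)$, the equation for $a$ is
\begin{equation}\label{red}
\int_{-1}^1(a'b'-Eab)-K\ell_b^-(S\ell_a^+)=0\qquad\text{for all }b\in H^1(-1,1).
\end{equation}

\smallskip\noindent\textbf{Step 2: The limit problem.}
The three parts of $\sqrt K\ell_a^\pm$ have norms at most $Ch\norm{a'}$, $C\norm a_\infty$ and $C\norm a$. For $b=\bar a$ the last term of \eqref{red} is therefore at most $\frac12\norm{a'}^2+C\norm a^2$ in modulus. So an upper bound on $\re E$ implies a bound on $|E|$.

For bounded $E$ we may replace $S$ by $S_0$ and drop the first part of $\ell^\pm$, with an error $O(h)$. We evaluate what is left by cosine series. The two boundary parts, taken at the same edge, give the coefficient
\[
Kh^2\cdot\frac1K\Big(\tfrac12G(0)+\sum_{n\ge1}G(k_n)\Big)\to\Lambda\gamma .
\]
At opposite edges the sum alternates and the coefficient tends to zero. A boundary part paired with a third part gives $O(Kh^3)=O(h)$, since the cosine coefficients of an $H^1$ function are summable. The two third parts give $E_*\int ab+o(1)$ for a constant $E_*$, since $k_n\to0$ for each $n$.

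These limits are uniform for $a,b$ in the unit ball of $H^1$. So \eqref{red} converges in norm, locally uniformly in $E$, to the weak form of \eqref{robin} with $B=\Lambda\gamma$ and $q^2=E+E_*$. By the operator version of Rouch\'e's theorem \cite{gs}, the total multiplicity of a holomorphic Fredholm family inside a contour on which it is invertible is unchanged by uniformly small perturbations. Hence $\lambda_1$ and $\bar\lambda_1$ are strictly leftmost, and the eigenspace of $\lambda_1$ is one-dimensional. Moreover $\lambda_1=\mu+O(h^2)$, $a\to\cos qY$ in $H^1$, and $\norm{v_\perp}_{H^1}=O(h)$. Also
\begin{equation}\label{den}
e^{-2ih\xi K}\int uu^\star=\int vv^\star=K\Big(\int_{-1}^1\cos^2qY\,dY+o(1)\Big)\ne0,
\end{equation}
so $\lambda_1$ is simple. It is nonresonant because $\im\lambda_1>L/2$, while all eigenvalues have $|\im\lambda|\le L$.

\smallskip\noindent\textbf{Step 3: The cubic coefficient.}
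Put $\rho=e^{-2h\im\xi\,(y+K)}$, $P_0=\rho\tilde P_0$ and $P_2=e^{2ih\xi(y+K)}\tilde P_2$. Then \eqref{n4b} reads
\[
n_4\int vv^\star=-\int\rho\,\big[(|v|^2+2|v^\da|^2)v+i(\tilde P_0v+\tilde P_2v^\da)\big]v^\star .
\]
The functions $\tilde P_0,\tilde P_2$ solve \eqref{poisson} with $v$ in place of $u$, and with the Dirichlet form perturbed by $O(h)$. On functions odd in $x$ this form is coercive, uniformly in $K$. Insert the approximations $|a|^2p_0$ and $a^2p_2$. The error in the right sides is $O(h)$ in $L^2$. The error from $y$-derivatives and from the perturbation is $O(K^{-1/2}+hK^{1/2})=O(1)$ in the dual of $H^1$. Hence
\[
\norm{\tilde P_0-|a|^2p_0}_{H^1}+\norm{\tilde P_2-a^2p_2}_{H^1}\le C .
\]

Now replace $v,\tilde P_0,\tilde P_2$ by $aw,|a|^2p_0,a^2p_2$. These functions are uniformly bounded, and the remainders are bounded in each $L^p$, $2\le p<\infty$. So the integral changes by $O(\norm\rho)=O(h^{-1/2})$. The weight $\rho$ has integral $(1+o(1))/(2h\im\xi)$ in $y$, and it concentrates where $y/K\to-1$. Thus
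\[
n_4\int vv^\star=\frac{n_w|\cos q|^2\cos^2q+o(1)}{2h\im\xi}.
\]
Dividing by \eqref{den} we find
\[
n_4=\frac{|\cos q|^2}{2hK\im\xi}\big(n_w\chi(\Lambda\gamma)+o(1)\big),
\]
and $\re n_4>0$ by \eqref{choice}.

\smallskip\noindent\textbf{Step 4: Shortening the leads.}
Fix such an $h$ and let $\delta\uparrow K$. By \eqref{series}, $\phi^0\to-x$ uniformly. The form domains decrease to that for $\delta=K$. By Rellich's theorem the resolvents converge in norm from $L^2$ to every $L^p$, $p<\infty$. The spectra lie in a fixed half-strip, so the spectral properties above persist. By \eqref{poisson} and \eqref{n4b}, $n_4$ converges as well. Proposition \ref{local} gives the last assertion.
\end{proof}

\begin{rmrk}
By scaling, Lemma \ref{wire} also proves that the Hopf bifurcation in the wire of \cite{rsm,rsz} is supercritical for all sufficiently large currents.
\end{rmrk}

\section{Vortex formation}

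In \cite{prs} the kinematic vortices on the center line $x=0$ are located from the leading term of the small-amplitude expansion. That expansion is not available along the whole branch, but the symmetry \eqref{sym} is enough to produce the zeros.

\begin{prop}
Let $\Psi$ be any periodic state. Each point of the center line is a zero of $\Psi$ at least once in every half-period. Moreover, the zero set of $\Psi(0,y,t)$ in the cylinder $[-K,K]\times\R/(\pi/\omega)\Z$ contains a connected set joining the edges $y=-K$ and $y=K$.
\end{prop}

\begin{proof}
By Lemma \ref{basic} and \eqref{cz}, $\Psi_t-D^2\Psi$ is bounded in $L^4(\rec)$ uniformly in time. Parabolic regularity shows that $\Psi$ is continuous near the center line, up to the edges. By \eqref{sym} it is real on that line and changes sign after time $\pi/\omega$. This gives the first claim.

If the second failed, a simple closed curve avoiding the zero set would separate the two edges of the cylinder. It would lift to a path from some $(y,t)$ to $(y,t+\pi/\omega)$ along which $\Psi$ is real and nonzero. This contradicts the change of sign.
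\end{proof}

The connected set may represent one vortex crossing the film, a pair that is created or annihilated inside it, or a simultaneous phase slip along the line. The first two patterns appear in the computations of \cite{prs}.

\section{Discussion}

For large currents, the existence of periodic states needs no numerical input and no restriction on the magnetic field, and it is not confined to a neighborhood of onset. For arbitrary currents, a non-real eigenvalue always produces a global branch. The sign condition of \cite{prs}, however, cannot be dropped if one wants that branch to start supercritically. Our subcritical films are extremely wide, so there is no conflict with the computations reported there.

Several questions remain. We have not proved that the states are stable, and we have not excluded the finitely many exceptional temperatures in Theorem \ref{main}. For large $I$ and $h\ne0$ we have not determined the sign of $\re n_4$, which may depend on the weak coupling between the two left corners. Finally, $\Gamma\sim I^{2/3}$ is the scale at which the applied current becomes comparable to the depairing current, so one expects stationary superconducting states to take over there. We have not shown that the periodic branch ends at this scale.

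\end{document}
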